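\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Net}{\mathfrak{N}}
\newcommand{\hU}{\widehat{\Uc}}
\newcommand{\hZ}{\widehat{\Zc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{\underline{Step #1.}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
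\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Quasi-optimality and complexity of the deep backward\\ multistep scheme for semilinear PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deep backward multistep scheme (MDBDP) of Germain, Pham and Warin solves a semilinear parabolic PDE by $N$ successive minimizations over neural networks. We prove that it is quasi-optimal: up to a time discretization term, its error is at most a constant times the best approximation error of the exact solution in the chosen classes. The classes are arbitrary, and the constant depends only on the horizon and on the Lipschitz constant of the generator. This removes a factor $N$ from the known estimate, and it gives the rate $1/N$ with $O(N^d)$ neurons for generators that depend on the gradient. We then study the dependence on the dimension, for networks that may use the coefficients of the PDE as activations. For accuracy $1/n$ in dimension at most $n$, a size $\exp(\Theta((\log n)^2/\log\log n))$ is sufficient and, in the worst case, necessary. The same order is necessary and sufficient for the number of evaluations made by a general randomized algorithm. Semilinear PDEs with Lipschitz coefficients are therefore not polynomially tractable.
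\end{abstract}

\section{Introduction}

We are interested in the semilinear parabolic partial differential equation (PDE)
\begin{equation}\label{pde}
\begin{cases}
\partial_t u+\mu\cdot D_xu+\frac12\operatorname{Tr}(\sigma\sigma^{\top}D_x^2u)=f(\cdot,\cdot,u,\sigma^{\top}D_xu)&\text{on }[0,T)\times\R^d,\\
u(T,\cdot)=g&\text{on }\R^d,
\end{cases}
\end{equation}
where $\mu$ takes values in $\R^d$, $\sigma$ is a possibly singular $d\times d$ matrix, and $f$ and $g$ are real valued. Throughout, $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix.

Several machine learning methods for \eqref{pde} start from its representation by a backward stochastic differential equation (BSDE). The Deep BSDE method \cite{HJE18}, analyzed in \cite{HL20}, minimizes one global loss. The DBDP scheme \cite{HPW20} minimizes one loss at each of $N$ time steps; its generalization error is studied in \cite{OXW24}. Germain, Pham and Warin \cite{GPW22} combined it with the multistep idea of \cite{BD07,GT16} to obtain the MDBDP scheme. Their main theorem bounds its squared error by a time discretization term plus
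\begin{equation}\label{old}
C\sum_{i=0}^{N-1}\big(\eps_i^y+\Delta t_i\,\eps_i^z\big).
\end{equation}
Here $\eps_i^y,\eps_i^z$ are the network approximation errors of auxiliary functions generated by the scheme itself, and $C$ depends on $d$. They deduce a rate in the number of neurons when $f$ is independent of the gradient or linear in it. The bounds for the related multistep schemes of \cite{BG23,HJX26} also accumulate the local errors. By contrast, for two separate regressions on linear spaces, Gobet and Turkedjiev \cite{GT16} obtained a time average of the local errors.

Another line of work asks whether the cost can be polynomial in $d$ and in the inverse accuracy. For network sizes, this holds when $f$ does not depend on the gradient \cite{HJKN20,CHW22}. With gradient dependence, polynomial bounds are known for multilevel Picard algorithms \cite{HJK22,NNW23} and for networks \cite{NN24}. They require a nondegenerate diffusion and a generator that is Lipschitz in the gradient for the maximum norm. For the Euclidean norm, which is the one used in \cite{GPW22}, Hutzenthaler and Nguyen \cite{HN25} showed that multilevel Picard approximations can fail to be polynomial. Their result concerns that particular algorithm.

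Our main result (Theorem \ref{th:qo}) is that MDBDP is quasi-optimal, in the sense of C\'ea's lemma for finite elements. The sum of the $\eps_i^y$ in \eqref{old} becomes a maximum, the auxiliary functions can be replaced by the exact solution, and the constant no longer depends on $d$. No scheme with output in the same classes can do better, up to this constant and the time discretization term. The proof compares the minimizer with competitors that differ from it in only one of its two networks.

The analysis of MDBDP is thereby reduced to the approximation of the exact solution. In fixed dimension this gives a rate for all Lipschitz generators (Proposition \ref{pr:rate}). In high dimension we prove a quasi-polynomial upper bound (Theorem \ref{th:up}) and a matching lower bound (Theorem \ref{th:low}), which applies to every algorithm that evaluates $g$ pointwise. The upper bound combines the square-root factorial convergence of Picard iterations, see \cite{HKN21}, with the device of freezing Monte Carlo samples in a network, see \cite{HJKN20}. The lower bound embeds in a BSDE a variant of the recursive Fourier sampling problem of Bernstein and Vazirani \cite{BV97}.

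Section \ref{sec:schemes} fixes the networks and recalls the schemes. The results are stated in Section \ref{sec:conv} and proved in Section \ref{sec:proof}. Section \ref{sec:tests} contains test cases that can be solved by hand.

\section{BSDE Machine Learning Schemes}\label{sec:schemes}

\subsection{Neural Networks}

A \emph{network} is a finite ordered list of units. Each unit applies an activation to an affine function of the input $x$ and of the outputs of earlier units. The output of the network is an affine function of $x$ and of the outputs of all units. The \emph{size}, or number of neurons, is the total number of scalar inputs and outputs of the network and of its units. In a ReLU network, every activation is $\max(\cdot,0)$.

In high dimension, the cost of representing the coefficients must be separated from the cost of solving the equation. We therefore also allow \emph{data units}, whose activation is $\mu(t,\cdot)$, $\sigma(t,\cdot)$, $f(t,\cdot)$ or $g$, for some $t$. We denote by $\Net(S)$ the set of networks with ReLU and data units, of size at most $S$, whose weights and biases lie in $[-S,S]$. If the coefficients are ReLU networks of size at most $S'$, then every element of $\Net(S)$ is a ReLU network of size $O(SS')$.

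\subsection{The DBDP and MDBDP Schemes}

Let $W$ be a $d$-dimensional Brownian motion, let $\Xc_0$ be independent of $W$, and let $(\Fc_t)$ be the augmented filtration that they generate. The PDE \eqref{pde} is associated, through $Y_t=u(t,\Xc_t)$, with the system
\begin{equation}\label{bsde}
\begin{aligned}
\Xc_t&=\Xc_0+\int_0^t\mu(s,\Xc_s)\di s+\int_0^t\sigma(s,\Xc_s)\di W_s,\\
Y_t&=g(\Xc_T)-\int_t^TF_s\,\di s-\int_t^TZ_s\cdot\di W_s,\qquad F_s:=f(s,\Xc_s,Y_s,Z_s).
\end{aligned}
\end{equation}
Take a grid $\pi=\{0=t_0<\dots<t_N=T\}$ with steps $\Delta t_i$ and modulus $|\pi|$. Write $\Delta W_i=W_{t_{i+1}}-W_{t_i}$ and $\E_i=\E[\,\cdot\,|\Fc_{t_i}]$. The Euler scheme is $X_0=\Xc_0$, $X_{i+1}=X_i+\mu(t_i,X_i)\Delta t_i+\sigma(t_i,X_i)\Delta W_i$.

For $i<N$, let $\Nc_i$ and $\Nc_i'$ be arbitrary nonempty classes of functions on $\R^d$, with values in $\R$ and $\R^d$ respectively, square integrable for the law of $X_i$. A function attached to time $t_i$ is evaluated at $X_i$ unless another argument is shown. We set $f_i(\Uc,\Zc)=f(t_i,X_i,\Uc(X_i),\Zc(X_i))$.

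\medskip\noindent$\bullet$ \textbf{DBDP \cite{HPW20}.} With $\hU_N=g$, for $i=N-1,\dots,0$, the pair $(\hU_i,\hZ_i)$ minimizes $\E|\hU_{i+1}-\Uc-f_i(\Uc,\Zc)\Delta t_i-\Zc\cdot\Delta W_i|^2$ over $\Nc_i\times\Nc_i'$.

\medskip\noindent$\bullet$ \textbf{MDBDP \cite{GPW22}.} For $i=N-1,\dots,0$, the pair $(\hU_i,\hZ_i)\in\Nc_i\times\Nc_i'$ is obtained by minimizing
\begin{equation}\label{loss}
J_i(\Uc,\Zc)=\E\Big|g(X_N)-\sum_{j>i}\big[f_j(\hU_j,\hZ_j)\Delta t_j+\hZ_j\cdot\Delta W_j\big]-\Uc-f_i(\Uc,\Zc)\Delta t_i-\Zc\cdot\Delta W_i\Big|^2 .
\end{equation}

We do not assume that the minimization is exact, and we put
\[
\eta_i=J_i(\hU_i,\hZ_i)-\inf_{\Nc_i\times\Nc_i'}J_i,\qquad \eta=\sum_{i<N}\eta_i .
\]
The analysis of \cite{GPW22} concerns the case $\eta=0$. If the networks are trained on independent samples, our estimates hold for each realization of the training, and $\eta$ collects the generalization and optimization errors.

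\section{Convergence Analysis}\label{sec:conv}

\begin{Assumption}\label{H}
There are constants $L,\Lambda>0$ such that, for all values of the arguments:
\begin{itemize}
\item[(i)] $\Xc_0$ is square integrable, and $g$ is measurable with at most linear growth;
\item[(ii)] $|\mu(t,x)-\mu(t',x')|+|\sigma(t,x)-\sigma(t',x')|\le\Lambda\big(|x-x'|+(1+|x|)|t-t'|^{1/2}\big)$;
\item[(iii)] $|f(t,x,y,z)-f(t',x',y',z')|\le\Lambda\big(|t-t'|^{1/2}+|x-x'|\big)+L\big(|y-y'|+|z-z'|\big)$;
\item[(iv)] $|\mu(t,0)|+|\sigma(t,0)|+|f(t,0,0,0)|\le\Lambda$.
\end{itemize}
\end{Assumption}

This is the setting of \cite{GPW22}, together with the time regularity of $\mu,\sigma$ on which the usual rate of the Euler scheme rests. The system \eqref{bsde} then has a unique square integrable solution. We refer to \cite{EPQ97,Z17} for this and for the standard a priori estimates.

Let $\|\cdot\|$ be the norm of $L^2(\Pro)$. For a process $H$, set
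\[
\|H\|_i^2=\E\int_{t_i}^{t_{i+1}}|H_s|^2\di s,\qquad \Pi_iH=\frac1{\Delta t_i}\E_i\int_{t_i}^{t_{i+1}}H_s\,\di s .
\]
Random variables are identified with constant processes, so that $\Pi_i$ is the orthogonal projection, for $\|\cdot\|_i$, onto the $\Fc_{t_i}$-measurable variables. The $L^2$-regularity of $Z$ and the consistency error are
\[
\eps^Z(\pi)=\sum_{i<N}\|Z-\Pi_iZ\|_i^2,\qquad
\delta(\pi)=\|g(\Xc_T)-g(X_N)\|^2+\sum_{i<N}\|F-f(t_i,X_i,Y_{t_i},Z)\|_i^2 .
\]
The standard estimates on $\Xc$, $X$ and the increments of $Y$ give $\delta(\pi)\le\|g(\Xc_T)-g(X_N)\|^2+O(|\pi|)$. In particular $\delta(\pi)=O(|\pi|)$ when $g$ is Lipschitz.

\subsection{Quasi-optimality of the MDBDP Scheme}

The error of a sequence $(\Uc_i,\Zc_i)_{i<N}$ is measured by
\[
\Ec(\Uc,\Zc)=\max_{i<N}\|Y_{t_i}-\Uc_i\|^2+\sum_{i<N}\|Z-\Zc_i\|_i^2 .
\]
Its infimum over all sequences in the given classes is
\[
\Ec^*=\max_{i<N}e_i^y+\sum_{i<N}e_i^z,\qquad e_i^y=\inf_{\Uc\in\Nc_i}\|Y_{t_i}-\Uc\|^2,\quad e_i^z=\inf_{\Zc\in\Nc_i'}\|Z-\Zc\|_i^2 .
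\]
The quantities in \eqref{old} are instead defined from the output of the scheme. With $R=g(X_N)-\sum_{j>i}f_j(\hU_j,\hZ_j)\Delta t_j$, put
\begin{equation}\label{targets}
\zeta_i=\frac{\E_i[R\,\Delta W_i]}{\Delta t_i},\qquad V_i=\E_i[R]-f(t_i,X_i,V_i,\zeta_i)\Delta t_i .
\end{equation}
Then $\eps_i^y=\inf_{\Uc\in\Nc_i}\|V_i-\Uc\|^2$ and $\eps_i^z=\inf_{\Zc\in\Nc_i'}\|\zeta_i-\Zc\|^2$.

\begin{Theorem}[Quasi-optimality of MDBDP]\label{th:qo}
Let Assumption \ref{H} hold. There exist $h_0,C>0$, depending only on $L$ and $T$, such that for $|\pi|\le h_0$ and all classes $\Nc_i,\Nc_i'$ the output of MDBDP satisfies
\begin{equation}\label{qo}
\Ec^*\;\le\;\Ec(\hU,\hZ)\;\le\;C\big(\Ec^*+\delta(\pi)+\eta\big).
\end{equation}
Moreover,
\begin{equation}\label{qo2}
\Ec(\hU,\hZ)\;\le\;C\Big(\max_{i<N}\eps_i^y+\sum_{i<N}\Delta t_i\,\eps_i^z+\eps^Z(\pi)+\delta(\pi)+\eta\Big).
\end{equation}
\end{Theorem}

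\begin{Remark}
Estimate \eqref{qo2} implies the main theorem of \cite{GPW22}, and gains a factor $N$ on its first term when the $\eps_i^y$ are comparable. The proof gives slightly more than \eqref{qo}. The errors $e_j^y$ enter the bound on $Z$ only through the average $\sum_j\Delta t_je_j^y$, and they enter the bound on $Y_{t_i}$ only through this average and $e_i^y$. From Assumption \ref{H}, the proof uses only square integrability and the Lipschitz constant $L$.
\end{Remark}

\subsection{Rate of Convergence in Fixed Dimension}

\begin{Proposition}[Rate of convergence of MDBDP]\label{pr:rate}
Let Assumption \ref{H} hold, with $g$ Lipschitz and $\Xc_0\in L^q$ for some $q>2$. Take the uniform grid. There is $C$, independent of $N$, with the following property. If $\Nc_i$ and $\Nc_i'$ contain the ReLU networks of size at most $CN^{d/2}$ and $CN^d$ respectively, then $\Ec(\hU,\hZ)=O(1/N+\eta)$ as $N\to\infty$.
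\end{Proposition}

\begin{Remark}
In \cite{GPW22} this rate is obtained for $f$ independent of $z$ or linear in $z$, with GroupSort networks of width $O(N^{2(d^2-1)})$ if $d>1$, and $O(N^2)$ if $d=1$. Our networks only compute minima and absolute values of affine combinations, so they can also be realized with GroupSort activations of grouping size $2$.
\end{Remark}

\subsection{Complexity in High Dimension}

Fix $L,T>0$. Let $\Dc_n$ be the set of problems that satisfy Assumption \ref{H} with this $L$ and with $\Lambda=n$, and such that $\mu,\sigma$ are $L$-Lipschitz in $x$, $g$ is $n$-Lipschitz, and $d$, $|g(0)|$, $\|\Xc_0\|$ are at most $n$. We ask for accuracy $1/n$. Overcoming the curse of dimensionality would mean a cost polynomial in $n$. Set
\[
\ell(n)=\frac{(\log n)^2}{\log\log n}.
\]

\begin{Theorem}[Upper bound]\label{th:up}
There is $C=C(L,T)$ such that the following holds for $n\ge C$, $S=e^{C\ell(n)}$ and every problem in $\Dc_n$.
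\begin{itemize}
\item[(i)] On a uniform grid with $N\le n^C$ steps, MDBDP with the classes $\Net(S)$ satisfies $\Ec(\hU,\hZ)\le n^{-2}$ whenever $\eta\le n^{-3}$.
\item[(ii)] If $\Xc_0=x_0$ is deterministic, a randomized algorithm computes $u(0,x_0)$ with root mean square error at most $1/n$ from at most $S$ evaluations of $\mu,\sigma,f,g$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Lower bound]\label{th:low}
There are $c,n_0>0$, depending only on $L$ and $T$, such that the following holds for $n\ge n_0$ and $S=e^{c\ell(n)}$. There exist a dimension $d$, coefficients $\mu=0$, $\sigma=\sigma(t)$, $f=f(z)$, and a finite family $\Gc$ of $1$-Lipschitz functions bounded by $1$, for which the problems below belong to $\Dc_n$ and have these properties.
\begin{itemize}
\item[(i)] For some law of $\Xc_0$ and some $g\in\Gc$, every $\Uc\in\Net(S)$ satisfies $\|Y_0-\Uc(\Xc_0)\|>1/n$. Hence MDBDP with $\Nc_0\subset\Net(S)$ has $\Ec(\hU,\hZ)>n^{-2}$ on every grid.
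\item[(ii)] For some $x_0$, every randomized algorithm that evaluates $g$ at no more than $S$ adaptively chosen points has, for some $g\in\Gc$, root mean square error larger than $1/n$ in computing $u(0,x_0)$. The algorithm may know $\sigma$, $f$ and $\Gc$ completely.
\end{itemize}
\end{Theorem}

\begin{Remark}
The two theorems match up to the constant in the exponent, both for neurons and for evaluations. An implementation of MDBDP with standard networks evaluates $g$ once per simulated path. By Theorem \ref{th:low}(ii) it needs more than $e^{c\ell(n)}$ paths in the worst case, whatever the architecture and the optimizer. The two structural hypotheses of \cite{HJK22,NNW23} mentioned in the introduction therefore cannot both be dropped.
\end{Remark}

\begin{Remark}
Three questions are not settled here. The diffusion in Theorem \ref{th:low} is degenerate, and we do not know the complexity when $\sigma=I_d$. That theorem treats $g$ as a black box, so it gives no lower bound for the case where $g$ is itself a ReLU network of polynomial size. Finally, Theorem \ref{th:up}(i) does not bound the cost of training.
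\end{Remark}

\section{Proof of the Main Results}\label{sec:proof}

Except in Section \ref{sec:rate}, $C$ denotes a constant that depends only on $L$ and $T$ and may change between occurrences.

\subsection{A Stability Estimate}

Let $(\Uc_i,\Zc_i)_{i<N}$ be square integrable, and let $\bar F_s=f_i(\Uc_i,\Zc_i)$ on $[t_i,t_{i+1})$. The \emph{frozen solution} associated with this sequence is the pair $(\bar Y,\bar Z)$ given by martingale representation in
\begin{equation}\label{frozen}
\bar Y_t=g(X_N)-\int_t^T\bar F_s\,\di s-\int_t^T\bar Z_s\cdot\di W_s .
\end{equation}
Write $\Delta Y=Y-\bar Y$, $\Delta Z=Z-\bar Z$ and $\Delta F=F-\bar F$. For $\beta\ge1$, put $w_i=e^{\beta t_i}$ and
\[
Q_\beta=\sum_{i<N}w_i\big(\Delta t_i\|Y_{t_i}-\Uc_i\|^2+\|Z-\Zc_i\|_i^2\big).
\]

\begin{Lemma}\label{le:stab}
If $\beta|\pi|\le1$, then, with $C$ independent of $\beta$,
\[
\max_{i<N}w_i\|\Delta Y_{t_i}\|^2+\sum_{i<N}w_i\|\Delta Z\|_i^2\le C\Big(e^{\beta T}\delta(\pi)+\frac{Q_\beta}\beta\Big).
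\]
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $e^{\beta t}|\Delta Y_t|^2$ and use $2|\Delta Y||\Delta F|\le\beta|\Delta Y|^2+|\Delta F|^2/\beta$. This gives
\[
e^{\beta t}\|\Delta Y_t\|^2+\E\int_t^Te^{\beta s}|\Delta Z_s|^2\di s\le e^{\beta T}\|g(\Xc_T)-g(X_N)\|^2+\frac1\beta\sum_{i<N}e^{\beta t_{i+1}}\|\Delta F\|_i^2 .
\]
It remains to note that $e^{\beta t_{i+1}}\le e\,w_i$ and that
\[
\|\Delta F\|_i^2\le3\|F-f(t_i,X_i,Y_{t_i},Z)\|_i^2+3L^2\big(\Delta t_i\|Y_{t_i}-\Uc_i\|^2+\|Z-\Zc_i\|_i^2\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:qo}}

The first inequality in \eqref{qo} holds by definition. Let $(\bar Y,\bar Z)$ be the frozen solution associated with $(\hU,\hZ)$. Fix $i$, write $h=\Delta t_i$, and assume $h(L+L^2)\le1/18$.

\step1 By \eqref{frozen}, the variable $R$ in \eqref{targets} equals $\bar Y_{t_i}+hf_i(\hU_i,\hZ_i)+\int_{t_i}^T\bar Z_s\cdot\di W_s$. Hence $\zeta_i=\Pi_i\bar Z$, and It\^o's isometry turns \eqref{loss} into
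\begin{equation}\label{split}
J_i(\Uc,\Zc)=\big\|\bar Y_{t_i}-\Uc+h\big(f_i(\hU_i,\hZ_i)-f_i(\Uc,\Zc)\big)\big\|^2+h\|\zeta_i-\Zc\|^2+c_i,
\end{equation}
where $c_i$ does not depend on $(\Uc,\Zc)$. For $\Uc\in\Nc_i$ and $\Zc\in\Nc_i'$, set
\[
a=\|\bar Y_{t_i}-\hU_i\|,\quad a'=\|\bar Y_{t_i}-\Uc\|,\quad b=\sqrt h\,\|\zeta_i-\hZ_i\|,\quad b'=\sqrt h\,\|\zeta_i-\Zc\| .
\]
Then $J_i(\hU_i,\hZ_i)=a^2+b^2+c_i$.

We first compare with the competitor $(\Uc,\hZ_i)$. This gives $a^2\le(a'+hL(a+a'))^2+\eta_i$, and so
\begin{equation}\label{a}
a\le2a'+2\sqrt{\eta_i}.
\end{equation}
We next compare with $(\hU_i,\Zc)$, which gives $a^2+b^2\le\big(a+L\sqrt h(b+b')\big)^2+b'^2+\eta_i$. The terms $a^2$ cancel, and we are left with
\[
(b-b')(b+b')\le2L\sqrt h\,a\,(b+b')+L^2h(b+b')^2+\eta_i .
\]
If $b+b'>\sqrt{\eta_i}$, dividing by $b+b'$ yields $b-b'\le2L\sqrt h\,a+L^2h(b+b')+\sqrt{\eta_i}$. Otherwise this last inequality is trivial. Therefore
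\begin{equation}\label{b}
b\le2b'+3L\sqrt h\,a+2\sqrt{\eta_i}.
\end{equation}
The factor $\sqrt h$ in front of $a$ is the source of the improvement over \eqref{old}.

\step2 We claim that
\begin{equation}\label{local}
\begin{aligned}
\|Y_{t_i}-\hU_i\|^2&\le C\big(\alpha_i+\|\Delta Y_{t_i}\|^2\big),\\
\|Z-\hZ_i\|_i^2&\le C\big(\gamma_i+h\alpha_i+\|\Delta Z\|_i^2+h\|\Delta Y_{t_i}\|^2\big),
\end{aligned}
\end{equation}
for each of the two choices
\begin{align*}
\text{(A)}\quad&\alpha_i=e_i^y+\eta_i,&&\gamma_i=e_i^z+\eta_i,\\
\text{(B)}\quad&\alpha_i=\eps_i^y+h^2\eps_i^z+\eta_i,&&\gamma_i=\|Z-\Pi_iZ\|_i^2+h\eps_i^z+\eta_i .
\end{align*}
In both cases we start from
\[
\|Y_{t_i}-\hU_i\|\le\|\Delta Y_{t_i}\|+a,\qquad\|Z-\hZ_i\|_i\le\|Z-\Pi_iZ\|_i+\|\Delta Z\|_i+b .
\]
For (A), we have $\inf a'\le\|\Delta Y_{t_i}\|+\sqrt{e_i^y}$, $\inf b'\le\|\Delta Z\|_i+\sqrt{e_i^z}$ and $\|Z-\Pi_iZ\|_i^2\le e_i^z$. So \eqref{local} follows from \eqref{a} and \eqref{b}.

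For (B), we have $V_i-\bar Y_{t_i}=h\big(f_i(\hU_i,\hZ_i)-f(t_i,X_i,V_i,\zeta_i)\big)$, whence $\|V_i-\bar Y_{t_i}\|\le\frac32(hLa+L\sqrt h\,b)$. Taking infima in \eqref{a} and \eqref{b},
\[
a\le2\sqrt{\eps_i^y}+3hLa+3L\sqrt h\,b+2\sqrt{\eta_i},\qquad b\le2\sqrt{h\eps_i^z}+3L\sqrt h\,a+2\sqrt{\eta_i}.
\]
Since $3hL+9hL^2\le1/2$, inserting the second inequality in the first gives $a^2\le C\alpha_i$. Then $b^2\le C(\gamma_i+h\alpha_i)$, and \eqref{local} follows.

\step3 Let $\Theta=\delta(\pi)+\sum_i(\Delta t_i\alpha_i+\gamma_i)$. Sum \eqref{local} with the weights in $Q_\beta$ and apply Lemma \ref{le:stab}. For $\beta|\pi|\le1$ we get
\[
Q_\beta\le C_1e^{\beta T}\Theta+\frac{C_1}\beta Q_\beta ,
\]
where $C_1\ge1$ depends only on $L$ and $T$. Choose $\beta=2C_1$ and $h_0\le1/\beta$. As $Q_\beta$ is finite, we obtain $Q_\beta\le C\Theta$. Lemma \ref{le:stab} and \eqref{local} now give
\[
\|Y_{t_i}-\hU_i\|^2\le C(\alpha_i+\Theta),\qquad\sum_{i<N}\|Z-\hZ_i\|_i^2\le C\Theta .
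\]
Choice (A) yields \eqref{qo} and choice (B) yields \eqref{qo2}. \qed

\subsection{Proof of Proposition \ref{pr:rate}}\label{sec:rate}

Here $C$ may depend on all the data, but not on $N$. By Theorem \ref{th:qo} it suffices to prove $\Ec^*=O(h)$, where $h=T/N$. Let $X^x=x+\mu(t_i,x)h+\sigma(t_i,x)\Delta W_i$, and define $y_N=g$ and
\[
z_i(x)=h^{-1}\E[y_{i+1}(X^x)\Delta W_i],\qquad y_i(x)=\E[y_{i+1}(X^x)]-hf(t_i,x,y_i(x),z_i(x)).
\]
This is the implicit backward Euler scheme, for which $\Ec(y,z)=O(h)$ by \cite{BT04,Z04}.

\step1 Suppose that $y_{i+1}$ is $K_{i+1}$-Lipschitz, and let $D=y_{i+1}(X^x)-y_{i+1}(X^{x'})$. Then $\|D\|\le(1+Ch)K_{i+1}|x-x'|$. Bessel's inequality gives $(\E D)^2+h|z_i(x)-z_i(x')|^2\le\|D\|^2$. By the Cauchy--Schwarz inequality,
\[
(1-hL)|y_i(x)-y_i(x')|\le(1+hL^2)^{1/2}\|D\|+h\Lambda|x-x'| .
\]
So $K_i\le(1+Ch)K_{i+1}+Ch$. It follows that $y_i$ is $C$-Lipschitz and $z_i$ is $C\sqrt N$-Lipschitz.

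\step2 Let $\varphi:\R^d\to\R$ be $K$-Lipschitz and let $\Gamma\subset\R^d$ be finite. The function $\varphi_\Gamma(x)=\min_{c\in\Gamma}\big(\varphi(c)+K|x-c|_1\big)$ is a ReLU network of size $O(|\Gamma|)$, and
\[
0\le\varphi_\Gamma-\varphi\le2K\sqrt d\,\dist(\cdot,\Gamma).
\]
Pierce's lemma \cite[Theorem 5.2]{P18} states that for $\xi\in L^q(\R^d)$, $q>2$, and every integer $P\ge1$, there is a set $\Gamma$ of at most $P$ points with $\|\dist(\xi,\Gamma)\|\le C_{d,q}\|\xi\|_{L^q}P^{-1/d}$. We apply it to $\xi=X_i$, whose $L^q$ norm is bounded uniformly in $i$ and $N$. Take $P=\lceil N^{d/2}\rceil$ for $y_i$, and $P=N^d$ for each component of $z_i$. In both cases the squared $L^2$ error is $O(1/N)$, and so $\Ec^*=O(1/N)$. \qed

\subsection{Proof of Theorem \ref{th:up}}

Take the uniform grid with $N=\nu^2$ steps and $h=T/N$, where the integer $\nu$ is chosen below. The a priori estimates for \eqref{bsde} and for the Euler scheme use only It\^o's formula and Gronwall's lemma. With our norms, the dimension does not enter them, and only $L$ and $T$ appear in the exponentials. On $\Dc_n$ they show that $u(t,\cdot)$ is $n^C$-Lipschitz and that
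\begin{gather*}
\|\Xc_t\|^2+\|X_i\|^2+\|Y_t\|^2+\E\int_0^T(|Z_s|^2+|F_s|^2)\di s\le n^C,\\
\|\Xc_t-\Xc_s\|^2\le n^C|t-s|,\qquad\|\Xc_{t_i}-X_i\|^2\le n^Ch,\qquad\delta(\pi)\le n^Ch .
\end{gather*}

\step1 We show that $\eps^Z(\pi)\le n^C/\nu$. Let $\tau=T/\nu$ and let $s<T$ be a multiple of $\tau$. Put $\varphi(w)=u(s+\tau,\Xc_s+\sigma(s,\Xc_s)w)$ and $B=W_{s+\tau}-W_s$. Since
\[
\|\Xc_{s+\tau}-\Xc_s-\sigma(s,\Xc_s)B\|^2\le n^C\tau^2,
\]
we have $\|Y_{s+\tau}-\varphi(B)\|^2\le n^C\tau^2$. The function $\varphi$ is Lipschitz, so the integrand in the martingale representation of $\varphi(B)$ on $[s,s+\tau]$ is $Z_t'=\E[\nabla\varphi(B)|\Fc_t]$. It is a martingale with $\|Z_t'\|^2\le n^C$. Comparing with \eqref{bsde},
\[
\E\int_s^{s+\tau}|Z_t-Z_t'|^2\di t\le n^C\tau^2+2\tau\,\E\int_s^{s+\tau}|F_t|^2\di t .
\]
By orthogonality of martingale increments, summing over the grid intervals inside $[s,s+\tau]$ gives
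\[
\sum_i\|Z'-Z'_{t_i}\|_i^2\le h\sum_i\|Z'_{t_{i+1}}-Z'_{t_i}\|^2\le n^Ch .
\]
Now $\|Z-\Pi_iZ\|_i\le\|Z-Z'_{t_i}\|_i$. Summing over the $\nu$ values of $s$ proves the claim.

\step2 We construct random networks $(\Uc_i^p,\Zc_i^p)_{i<N}$ by induction on $p$, starting from $0$. Given level $p$, draw $M=\nu^6$ new independent copies $(\Delta W_j^m)_{j<N}$ of the Brownian increments. Let $(X_j^{i,x,m})_{j\ge i}$ be the Euler scheme driven by the $m$-th copy and started from $x$ at $t_i$. With $F_j^p(x)=f(t_j,x,\Uc_j^p(x),\Zc_j^p(x))$ and $r^2=dh\sqrt M$, set
\begin{gather*}
R_i^m(x)=g(X_N^{i,x,m})-h\sum_{j\ge i}F_j^p(X_j^{i,x,m}),\\
\Uc_i^{p+1}(x)=\frac1M\sum_{m=1}^MR_i^m(x),\qquad
\Zc_i^{p+1}(x)=\frac1M\sum_{m=1}^MR_i^m(x)\frac{\Delta W_i^m}h\mathbf 1_{|\Delta W_i^m|\le r}.
\end{gather*}
From now on the norms also average over the samples. For an integer $k\le1/h$, take $\beta=k$ and
\[
G_p=\max_{i<N}w_i\|Y_{t_i}-\Uc_i^p\|^2+\sum_{i<N}w_i\|Z-\Zc_i^p\|_i^2 .
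\]

Condition on the samples of level at most $p$, and let $(\bar Y,\bar Z)$ be the frozen solution associated with $(\Uc^p,\Zc^p)$. For $R_i=g(X_N)-h\sum_{j\ge i}F_j^p(X_j)$ we have $\bar Y_{t_i}=\E_iR_i$ and $\Pi_i\bar Z=\E_i[R_i\Delta W_i]/h$. The Lipschitz property of $f$ gives $\|R_i\|^2\le n^C(1+G_p)$. By the Markov property, $\Uc_i^{p+1}(X_i)$ is an unbiased estimator of $\bar Y_{t_i}$. The bias of $\Zc_i^{p+1}(X_i)$ is bounded by the conditional Cauchy--Schwarz inequality and $\E[|\Delta W_i|^2\mathbf 1_{|\Delta W_i|>r}]\le3d^2h^2/r^2$. Adding variance and squared bias,
\[
\|\Uc_i^{p+1}-\bar Y_{t_i}\|^2\le\frac{\|R_i\|^2}M,\qquad
\|\Zc_i^{p+1}-\Pi_i\bar Z\|^2\le\|R_i\|^2\Big(\frac{r^2}{Mh^2}+\frac{3d^2}{r^2}\Big)=\frac{4d\|R_i\|^2}{h\sqrt M}.
\]
We combine these bounds with Step 1 and with Lemma \ref{le:stab}, in which $Q_\beta\le(1+T)G_p$ after averaging. Since $N/\sqrt M=1/\nu$, there are a constant $C_1$ and an integer $C_2$ such that
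\begin{equation}\label{rec}
G_{p+1}\le\frac{C_1}kG_p+\frac{e^{kT}n^{C_2}}\nu(1+G_p),\qquad G_0\le e^{kT}n^{C_2}.
\end{equation}

\step3 Take $\nu=n^{C_2+4}$ and $k=\lceil C_3\log n/\log\log n\rceil$. For large $n$ we have $e^{kT}\le n$, so \eqref{rec} gives $G_{p+1}\le(C_1+1)G_p/k+n^{-3}$. As $k\log k\sim C_3\log n$, a large enough $C_3$ ensures
\[
G_k\le\Big(\frac{C_1+1}k\Big)^kn^{C_2+1}+2n^{-3}\le3n^{-3}.
\]
Once the samples are fixed, $\Uc_i^{p+1}$ and $\Zc_i^{p+1}$ are networks made of at most $n^C$ data units and $n^C$ networks of level $p$. The size at level $k$ is therefore at most $n^{Ck}\le e^{C\ell(n)}$. Evaluating $\Uc_0^k(x_0)$ proves (ii).

By Markov's inequality, with probability at least $1/2$ all the sampled increments are bounded by $n^C$. On this event the weights are at most $n^{Ck}$, and the networks of level $k$ belong to $\Net(S)$. Each infimum in $\Ec^*$ is at most the conditional mean of the corresponding error on this event, so $\Ec^*\le2G_k$. Theorem \ref{th:qo} gives $\Ec(\hU,\hZ)\le Cn^{-3}\le n^{-2}$, which is (i). \qed

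\subsection{Proof of Theorem \ref{th:low}}

We hide a sign at the root of a tree of depth $k$ whose leaves are the values of $g$. The BSDE will recover this sign, one level in each of $k$ time intervals, whereas an algorithm will need $r^k$ leaves. Let $n$ be large, and set
\[
m=\lfloor n^{1/20}\rfloor,\qquad r=\lfloor\sqrt m\rfloor,\qquad K=\lfloor n^{1/5}\rfloor,\qquad k=\Big\lfloor\frac{\log n}{20\log\log n}\Big\rfloor .
\]
Then $r^k-1\ge e^{c\ell(n)}$ for some $c>0$, so it suffices to treat $S=r^k-1$. Tile $[-K,K]^m$ by cubes of side $1/K$. Let $\Cc$ be the set of their centers and $O$ the union of their interiors. For $\xi\in\R^m$, let $[\xi]$ be a nearest center.

A \emph{strategy} is a randomized adaptive procedure that queries entries of an array. Its \emph{advantage} between two laws of the array is the total variation distance between the resulting laws of its transcript.

\step1 We claim that there is a finite family $\Ac$ of unit vectors of $\R^m$ with two properties.
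\begin{itemize}
\item[(a)] $e\cdot e'\ge-1/2$ and $e\cdot c\ne0$ for all $e,e'\in\Ac$ and $c\in\Cc$.
\item[(b)] Let $e$ be uniform in $\Ac$. Every strategy with at most $r$ queries to the array $(v\sgn(e\cdot c))_{c\in\Cc}$ has advantage at most $\gamma:=e^{-m/200}$ between $v=1$ and $v=-1$.
\end{itemize}
Draw $M=\lceil e^{m/32}\rceil$ independent uniform unit vectors. The spherical cap bound $\Pro(e\cdot e'<-1/2)\le e^{-m/8}$ shows that (a) holds with probability tending to $1$.

Fix $c_1,\dots,c_r\in\Cc$ and $s\in\{\pm1\}^r$. The events $(\sgn(e\cdot c_j))_j=s$ and $(\sgn(e\cdot c_j))_j=-s$ are equally likely on the sphere. By Hoeffding's inequality, their frequencies in $\Ac$ differ by more than $M^{-1/4}$ with probability at most $2e^{-\sqrt M/2}$. There are only $(2|\Cc|)^r\le\exp(Cm^{3/2}\log n)$ choices of $(c_j)$ and $s$. So, with probability tending to $1$, all these differences are at most $M^{-1/4}$.

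A deterministic strategy with $r$ queries has at most $2^r$ transcripts, each described by one such choice. Its advantage is thus at most $2^rM^{-1/4}\le\gamma$. Randomized strategies are mixtures of deterministic ones, and (b) follows.

\step2 The tree of depth $l$ has nodes $\alpha\in\Cc^j$, $0\le j\le l$. Give the root a label $v\in\{\pm1\}$, and attach independent uniform vectors $e_\alpha\in\Ac$ to the inner nodes. The label of the child $(\alpha,c)$ is the label of $\alpha$ times $\sgn(e_\alpha\cdot c)$. Let $D_l^v$ be the law of the labels of the leaves. Let $\gamma_l$ be the largest advantage between $D_l^{1}$ and $D_l^{-1}$ of a strategy with fewer than $r^l$ queries. Then $\gamma_0=0$, and we claim that
\begin{equation}\label{comp}
\gamma_l\le\gamma+2r^l\gamma_{l-1}.
\end{equation}

Given the labels $(v_c)_{c\in\Cc}$ of the children of the root, the subtrees are independent with laws $D_{l-1}^{v_c}$. A query in subtree $c$ can therefore be answered by sampling from $D_{l-1}^{v_c}$, conditioned on the earlier answers in that subtree. We use a fixed default answer if the conditioning event is null. Now modify the experiment: for the first $r^{l-1}-1$ queries in each subtree, use $D_{l-1}^{1}$ in place of $D_{l-1}^{v_c}$.

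Make this change in one subtree at a time, in the order of first visit. Condition on the labels $(v_c)$ and on the history before that visit. The rest of the experiment then acts as a strategy that makes fewer than $r^{l-1}$ queries to this subtree, followed by a continuation that is the same in both cases. Each change thus moves the law of the transcript by at most $\gamma_{l-1}$. Fewer than $r^l$ subtrees are visited, so for each value of $v$ the total change is at most $r^l\gamma_{l-1}$.

In the modified experiment, $v_c$ is consulted only if subtree $c$ receives at least $r^{l-1}$ queries. This happens for fewer than $r$ subtrees. By (b), the advantage in the modified experiment is at most $\gamma$, which proves \eqref{comp}.

It follows that $\gamma_k\le(3r^k)^k\gamma$. This tends to $0$, because $k^2\log r=o(m)$. Hence, for large $n$:
\begin{equation}\label{guess}
\text{\emph{at most $S$ queries identify a uniform root label with probability at most $0.51$.}}
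\end{equation}

\step3 We now define the PDE. Let $d=(k+1)m$, and write $x=(x^0,\dots,x^k)$ with $x^l\in\R^m$. Let $\tau=T/k$ and $I_l=[(l-1)\tau,l\tau]$. Take $\mu=0$ and
\[
\sigma(t)=\operatorname{diag}\big(0,s_1(t)\mathrm{Id}_m,\dots,s_k(t)\mathrm{Id}_m\big),\qquad
s_l(t)=\sqrt{2/\tau}\,\sin\big(\pi(t/\tau-l+1)\big)\mathbf 1_{I_l}(t).
\]
Start from $\Xc_0=(a,0,\dots,0)$ with $a\in\{\pm1\}^m$. Block $l$ moves only during $I_l$, and $\xi_l:=\Xc_T^l$, $l=1,\dots,k$, are independent standard Gaussian vectors.

For $e\in\Ac$, let $e^{(l)}\in\R^d$ be the vector $e$ placed in block $l$. Any two such vectors $\mathbf e,\mathbf e'$ satisfy $\mathbf e\cdot\mathbf e'\ge-1/2$. We check that $|s-s'|\le2|s\mathbf e-s'\mathbf e'|$ for all real $s,s'$. If $ss'\ge0$, then $|s\mathbf e-s'\mathbf e'|\ge|s-s'|$. If $ss'<0$, then
\[
|s\mathbf e-s'\mathbf e'|^2\ge s^2+s'^2-|ss'|\ge\tfrac14(s-s')^2 .
\]
Consequently the formula
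\begin{equation}\label{deff}
f(se^{(l)})=-\tfrac L2\,s,\qquad s\in\R,\ e\in\Ac,\ 1\le l\le k,
\end{equation}
defines an $L$-Lipschitz function on a union of lines. We extend it to $\R^d$ with the same Lipschitz constant, by McShane's formula.

For each $a\in\{\pm1\}^m$, take an independent tree of depth $k$, with uniform root label $\theta_a$ and leaf labels $G_a:\Cc^k\to\{\pm1\}$. Let $\chi(\xi)=\min\big(1,K^2\dist(\xi,\R^m\setminus O)\big)$ and $\lambda=n^{-1/2}$, and define
\[
g(x)=\lambda\,\omega(x)\,G_{\sgn x^0}\big([x^1],\dots,[x^k]\big),\qquad
\omega(x)=\min\Big(1,\min_j|x_j^0|\Big)\prod_{l=1}^k\chi(x^l).
\]
The function $\omega$ is $(1+kK^2)$-Lipschitz and vanishes wherever the last factor of $g$ jumps. So $g$ is Lipschitz with constant $\lambda(1+kK^2)\le1$, and $|g|\le1$. Let $\Gc$ be the set of possible functions $g$. For large $n$, all these problems belong to $\Dc_n$. One evaluation of $g$ reveals at most one leaf of one tree.

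\step4 We show that, for every realization of the trees and every $a$,
\begin{equation}\label{signal}
\theta_a\,u\big(0,(a,0,\dots,0)\big)\ge n^{-3/5}.
\end{equation}
Let $e_l$ be the vector attached to the node $([\xi_1],\dots,[\xi_{l-1}])$ of tree $a$. It is $\Fc_{(l-1)\tau}$-measurable. Consider the terminal condition
\[
\xi^*=\lambda\theta_a\prod_{l=1}^k\sgn(e_l\cdot\xi_l).
\]
Let $b_t=\frac L2e_l^{(l)}$ on $I_l$, and let $(Y^*,Z^*)$ solve the linear BSDE with terminal condition $\xi^*$ and generator $-b_t\cdot z$. Then $Y_t^*=\E^{\mathbb Q}[\xi^*|\Fc_t]$, where $W-\int_0^\cdot b_s\di s$ is a Brownian motion under $\mathbb Q$.

Under $\mathbb Q$, given $\Fc_{(l-1)\tau}$, the variable $e_l\cdot\xi_l$ is Gaussian with variance $1$ and mean $\kappa=\frac L2\int s_l\,\di t=\frac L\pi\sqrt{2T/k}$. Its sign has conditional mean $\rho=2\Phi(\kappa)-1$, where $\Phi$ is the standard normal distribution function. Since $\rho$ does not depend on $e_l$, we have for $t\in I_l$
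\[
Y_t^*=\lambda\theta_a\rho^{k-l}\prod_{j<l}\sgn(e_j\cdot\xi_j)\;\E^{\mathbb Q}\big[\sgn(e_l\cdot\xi_l)\,\big|\,\Fc_t\big].
\]
In the interior of $I_l$, the last factor is a smooth function of $t$ and $e_l\cdot\Xc_t^l$. By It\^o's formula, $Z_t^*$ is a multiple of $e_l^{(l)}$, and \eqref{deff} gives $f(Z_t^*)=-b_t\cdot Z_t^*$. Thus $(Y^*,Z^*)$ solves the BSDE with the nonlinear generator $f$, and $Y_0^*=\lambda\theta_a\rho^k$. For large $n$ we have $\rho\ge1/k$, so $\rho^k\ge k^{-k}\ge n^{-1/20}$.

If $\chi(\xi_l)=1$ and $|e_l\cdot\xi_l|>\sqrt m/K$ for all $l$, then $g(\Xc_T)=\xi^*$. The complementary event has probability at most $Ckm/K$. The stability estimate for BSDEs with respect to the terminal condition gives
\[
|Y_0-Y_0^*|\le C\|g(\Xc_T)-\xi^*\|\le C\lambda\sqrt{km/K}=o(\lambda n^{-1/20}).
\]
Hence $\theta_aY_0\ge\frac12n^{-11/20}$, and \eqref{signal} follows.

\step5 To prove (ii), fix $a$ and let $x_0=(a,0,\dots,0)$. Suppose that an algorithm has error at most $1/n$ for all $g\in\Gc$. By \eqref{signal} and Markov's inequality, the sign of its output equals $\theta_a$ with probability at least $1-n^{-4/5}$. This contradicts \eqref{guess}.

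To prove (i), let $a$ be uniform on $\{\pm1\}^m$. The units $\mu$ and $\sigma$ are constant and can be absorbed into the biases, which then stay below $S^4$. The other activations are $(1+L)$-Lipschitz and bounded by $1$ at the origin. By induction over the units, on the support of $\Xc_0$, changing every coefficient by at most $\eps\le1$ changes the output by at most $\eps\,e^{CS\log S}$. Rounding the coefficients to multiples of $e^{-S^2}$ therefore changes the output by at most $1/n$. There are at most $e^{CS^4}$ rounded networks, and their list does not depend on $g$. Each of them evaluates $g$ at most $S$ times.

For a fixed rounded network, let $p(g)$ be the proportion of those $a$ at which its sign equals $\theta_a$. We bound a high moment of $p(g)$, in the manner of \cite{IK10}. Let $J=S^5$, and run the network on independent uniform inputs $a_1,\dots,a_J$. After run $j$, reveal tree $a_j$ and all the trees that were queried. At most $J(S+1)$ trees are ever revealed, so the next input falls on a revealed tree with probability at most $J(S+1)2^{-m}\le0.01$. Otherwise its tree is independent of the history, and \eqref{guess} applies. The probability that all $J$ signs are correct is $\E[p(g)^J]$, and it is therefore at most $0.6^J$. Hence
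\[
\Pro\big(p(g)\ge0.9\big)\le(2/3)^J .
\]
Since $e^{CS^4}(2/3)^{S^5}<1$, there is $g\in\Gc$ for which every rounded network has $p(g)<0.9$. If some $\Uc\in\Net(S)$ had error at most $1/n$ for this $g$, its rounding would have error at most $2/n$. By \eqref{signal} we would get $p(g)\ge1-4n^{-4/5}$, a contradiction. \qed

\section{Explicit Test Cases}\label{sec:tests}

We illustrate Theorem \ref{th:qo} with $d=T=1$, $f=g=0$, the uniform grid, and classes of constant functions. Here $Y=Z=0$ and $\delta(\pi)=0$. Let $\eps>0$.

\subsection{The Factor $N$}

Take $\Nc_i=\{\eps\}$ and $\Nc_i'=\{0\}$. Then $\Ec(\hU,\hZ)=\Ec^*=\eps^2$, whereas the sum in \eqref{old} equals $N\eps^2$.

The gain depends on the two networks being chosen separately, as they are in \eqref{loss}. Suppose instead that the pair $(\Uc,\Zc)$ is restricted to $\{(\eps,0),(0,\eps\sqrt N/2)\}$. Up to a constant the loss is $\Uc^2+\Zc^2/N$, so the second pair is selected at each step. The error is then $N\eps^2/4$, although the first pair achieves $\eps^2$.

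\subsection{DBDP is not Quasi-optimal}

Take $\Nc_i'=\{0\}$, $\Nc_{N-1}=\{\eps\}$, and $\Nc_i=\{0,(3/2)^{N-1-i}\eps\}$ for $i<N-1$. Then $\Ec^*=\eps^2$, and MDBDP attains this value. DBDP selects the element of $\Nc_i$ closest to its previous output, which is always the nonzero one. Its error is $(3/2)^{2(N-1)}\eps^2$. Estimate \eqref{qo} therefore fails for the one-step scheme, by a factor exponential in $N$.

\end{document}
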